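# A SHORT PROOF OF THE ASYMPTOTIC NORMALITY OF THE MAXIMUM LIKELIHOOD ESTIMATOR OF THE EXTREME VALUE INDEX

Claude

*Autonomous unpublished manuscript*

We derive the limit theorem of Drees, Ferreira and de Haan from the classical central limit theorem and one scalar equation, by the same argument for every index greater than $-1/2$.

**1. Introduction.** Consider independent observations $X_1,\dots,X_n$ with order statistics $X_{1,n}\le\dots\le X_{n,n}$, whose common distribution function $F$ has extreme value index $\gamma_0$. Let $k=k_n\to\infty$ with $k/n\to0$. The excesses $Y_i=X_{n-i+1,n}-X_{n-k,n}$, $1\le i\le k$, then resemble a sample from the generalized Pareto distribution $1-(1+\gamma y/\sigma)^{-1/\gamma}$ with $\gamma=\gamma_0$. The corresponding average log-likelihood is

$$L(\gamma,\sigma)=-\log\sigma-\Big(\frac1\gamma+1\Big)\frac1k\sum_{i=1}^k\log\Big(1+\frac\gamma\sigma Y_i\Big).$$

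It is defined when $\sigma>0$ and all $1+\gamma Y_i/\sigma>0$, by continuity if $\gamma=0$. The maximum likelihood estimators solve

$$\partial L/\partial\gamma=\partial L/\partial\sigma=0.\tag{1}$$

Following work of Smith (1987) and Drees (1998), Drees, Ferreira and de Haan (2004) established their asymptotic normality for $\gamma_0>-1/2$ under a general second-order condition; see also de Haan and Ferreira (2006), Section 3.4. That proof inserts a weighted Brownian approximation of the tail quantile process into (1) and expands the equations separately for positive, negative and zero $\gamma_0$. Einmahl, Ferreira, de Haan, Neves and Zhou (2022) combine such an approximation with local concavity of $L$, for more general data but without asymptotic bias. Dombry, Padoan and Rizzelli (2023) use uniform estimates for $L$ and its first two derivatives. They also identify the global maximizer, a question not treated here.

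The present proof needs no process approximation, no estimate of the Hessian of $L$ and no distinction according to the sign of $\gamma_0$. Its tools are the law of large numbers, the central limit theorem for independent and identically distributed (i.i.d.) vectors, and the standard deterministic inequality of second-order regular variation.

We begin by rewriting (1). For a normalizing constant $a_n>0$ put $Z_i=Y_i/a_n$, $s=\sigma/a_n$ and $\tau=\gamma/s$. Call $\tau$ *admissible* if all $1+\tau Z_i>0$. On the interval of admissible values define

$$M_j(\tau)=\frac1k\sum_{i=1}^k\int_0^{Z_i}\frac{x^j}{(1+\tau x)^{j+1}}\,dx,\qquad j=0,1,2.$$

Then

$$M_0'=-M_1,\qquad M_1'=-2M_2,\qquad \tau M_0(\tau)=\frac1k\sum_{i=1}^k\log(1+\tau Z_i),\tag{2}$$

and, whether or not $\gamma=0$,

$$L=-\log a_n-\log s-(1/s+\tau)M_0(\tau).$$

The map $(\gamma,\sigma)\mapsto(\tau,s)$ is a diffeomorphism, so (1) holds exactly when the derivatives with respect to $s$ and $\tau$ vanish, that is, when $s=M_0$ and $(1/s+\tau)M_1=M_0$. Hence, unless all $Z_i$ are zero, the solutions of (1) are precisely the pairs

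$$(\gamma,\sigma)=\big(\tau M_0(\tau),\,a_nM_0(\tau)\big)\quad\text{with}\quad G(\tau):=\tau+\frac1{M_0(\tau)}-\frac{M_0(\tau)}{M_1(\tau)}=0.\tag{3}$$

The plan is as follows. At the single point $\tau=\gamma_0$, each $M_j$ is a small perturbation of an i.i.d. average. A small change of $\tau$ multiplies its nonnegative integrand by a factor uniformly close to 1. By (2), $G'$ is therefore nearly constant around $\gamma_0$. This gives at once the existence, local uniqueness and limit distribution of a zero of $G$.

Several ingredients are borrowed. The reduction to the variable $\gamma/\sigma$ is found in Davison (1984) and Grimshaw (1993). Zhou (2009, 2010) used it, with a sign-change argument, to prove existence and consistency for $\gamma_0>-1$ and to treat $-1<\gamma_0\le-1/2$. The i.i.d. representation in Section 3 is the usual one for the Hill and moment estimators [de Haan and Ferreira (2006), Chapter 3]. Controlling denominators through a sample maximum of order $o_p(k^{1/2})$ is familiar from empirical likelihood [Owen (1990)]. What we add is the formulation through the integrals $M_j$. It makes uniformity in $\tau$ immediate, and it removes the spurious double root at $0$ of the customary scalar equation, which in our notation reads $\tau^2M_0M_1G=0$.

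**2. Asymptotic normality of the estimators.** Fix $\gamma_0>-1/2$ and write

$$q(t)=\frac{t^{-\gamma_0}-1}{\gamma_0},\qquad w(t)=t^{\gamma_0}q(t)=\int_t^1v^{\gamma_0-1}\,dv,$$

both being $-\log t$ if $\gamma_0=0$. Let $F^{\leftarrow}$ be the quantile function. The second-order condition requires measurable functions $a>0$ and $\Phi$, the latter eventually of constant sign and tending to 0 as $u\downarrow0$, such that for every $x>0$

$$\Psi_u(x):=\frac1{\Phi(u)}\Big(\frac{F^{\leftarrow}(1-ux)-F^{\leftarrow}(1-u)}{a(u)}-q(x)\Big)\to\Psi(x),\qquad u\downarrow0,\tag{4}$$

where $\Psi$ is not a multiple of $q$. We take $a_n=a(k/n)$ and suppose that

$$\lambda_n:=k^{1/2}\Phi(k/n)=O(1).\tag{5}$$

The limit is described by the kernel $K=(K_1,K_2)^T$, where

$$K_1(t)=\frac{(1+\gamma_0)^2}{\gamma_0}\big(t^{\gamma_0}-(1+2\gamma_0)t^{2\gamma_0}\big),\qquad K_2(t)=\frac{1+\gamma_0}{\gamma_0}\big((1+\gamma_0)(1+2\gamma_0)t^{2\gamma_0}-t^{\gamma_0}\big).$$

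For $\gamma_0=0$ these are $K_1(t)=-2-\log t$ and $K_2(t)=3+\log t$.

THEOREM 2.1. *Let $\gamma_0>-1/2$, $k\to\infty$ and $k/n\to0$, and let* (4) *and* (5) *hold. Fix $\delta$ with $\max(0,-\gamma_0)<\delta<1/2$.*

(i) *There are estimators $(\hat\gamma_n,\hat\sigma_n)$ which solve* (1) *with probability tending to* 1 *and satisfy*

$$k^{1/2}\begin{pmatrix}\hat\gamma_n-\gamma_0\\ \hat\sigma_n/a_n-1\end{pmatrix}-\lambda_n\int_0^1K(t)\Psi(t)\,dt\ \xrightarrow{d}\ \int_0^1K(t)\big(W(1)-t^{-\gamma_0-1}W(t)\big)\,dt,$$

*where $W$ is a standard Brownian motion.*

(ii) *With probability tending to* 1, *every other solution $(\gamma,\sigma)$ of* (1) *satisfies both $|\gamma-\gamma_0|>k^{-\delta}$ and $|\sigma/a_n-1|>k^{-\delta}$.*

REMARK 2.1. Part (i) is assertion (10)–(13) of Theorem 2.1 in Drees, Ferreira and de Haan (2004). Part (ii) sharpens the last clause of that theorem, according to which a sequence of solutions $(\gamma_n^*,\sigma_n^*)$ of any other type has $k^{1/2}|\gamma_n^*-\gamma_0|$ or $k^{1/2}|\sigma_n^*/a_n-1|$ tending to infinity in probability. By (ii), *both* quantities exceed $k^{1/2-\delta}$ whenever $(\gamma_n^*,\sigma_n^*)\ne(\hat\gamma_n,\hat\sigma_n)$, outside an event of vanishing probability. In particular, if even one of them is stochastically bounded, the two solutions coincide with probability tending to 1.

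REMARK 2.2. The divergence in that clause has to be understood on the event where the solutions differ. (The original proof shows that (i) holds for any sequence for which both quantities are stochastically bounded.) Indeed, (4) and (5) allow a second solution to exist with probability tending to 1. A sequence that alternates between the two solutions then neither obeys (i) nor diverges. An example, which the proof of the theorem does not use, closes Section 3.

**3. Proofs.** Fix $\beta$ with $\max(0,-\gamma_0)<\beta<\delta$. Then $t^{-\beta}$ is square integrable on $(0,1]$, and $0\le w(t)\le t^{-\beta}/\beta$ there. All $o_p$- and $O_p$-terms below are uniform in the variables $i,t,x,\tau$ over the ranges indicated.

We quote the following inequality [Drees (1998), Lemma 2.1; de Haan and Ferreira (2006), Theorem 2.3.6]. Under (4), one can replace $a,\Phi$ by functions $\tilde a,\tilde\Phi$ such that the resulting quotient $\tilde\Psi_u$ satisfies

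$$\lim_{u\downarrow0}\ \sup_{0<x\le2}x^{\gamma_0+\varepsilon}\,|\tilde\Psi_u(x)-\tilde\Psi(x)|=0\qquad\text{for every }\varepsilon>0.$$

Here $\tilde\Psi(x)$ is a nonzero multiple of $\int_x^1v^{-\gamma_0-\rho-1}dv$ with $\rho<0$, of $x^{-\gamma_0}\log x$ with $\gamma_0\ne0$, or of $\log^2x$ with $\gamma_0=0$.

To return to the given $a$ and $\Phi$, note that $\Psi_u=b_uq+c_u\tilde\Psi_u$ for some numbers $b_u,c_u$. Since $q$ and $\tilde\Psi$ are linearly independent, (4) at two suitable points shows that $b_u$ and $c_u$ converge. Moreover, $x^{\gamma_0+\beta}q(x)$ and $x^{\gamma_0+\beta}\tilde\Psi(x)$ tend to 0 as $x\downarrow0$. Therefore

$$h_u(x):=x^{\gamma_0+\beta}\Psi_u(x)\ \to\ h(x):=x^{\gamma_0+\beta}\Psi(x)\quad\text{uniformly on }(0,2],\tag{6}$$

and $h$ is bounded and uniformly continuous on that interval.

We may take $X_i=F^{\leftarrow}(1-U_i)$ with i.i.d. uniform $U_i$. Let $V_1,\dots,V_k$ be the $k$ smallest of $U_1,\dots,U_n$, listed in order of appearance and divided by $U_{k+1,n}$. They are i.i.d. uniform on $(0,1)$ and independent of

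$$S=\frac nkU_{k+1,n},\qquad N_n=k^{1/2}(S-1).$$

Writing $U_{k+1,n}$ as a ratio of sums of exponential variables shows that $N_n$ is asymptotically standard normal. Since $P(\min_iV_i<c/k)\le c$ for all $c>0$, we also have

$$\max_iV_i^{-\beta}=O_p(k^\beta)=o_p(k^{1/2}).\tag{7}$$

Relabel the $Z_i$ so that $a_nZ_i=F^{\leftarrow}(1-SV_ik/n)-F^{\leftarrow}(1-Sk/n)$.

LEMMA 3.1. *Put $D_n(t)=\lambda_nt^{\gamma_0}\Psi(t)-\gamma_0N_nw(t)$. Then $D_n(t)=O_p(1)t^{-\beta}$ on $(0,1]$, and*

$$k^{1/2}V_i^{\gamma_0}\big(Z_i-q(V_i)\big)=D_n(V_i)+o_p(1)V_i^{-\beta},\qquad1\le i\le k.$$

PROOF. The bound on $D_n$ follows from (5) and the bounds on $h$ and $w$. The definition of $\Psi_u$ and the identity $q(St)-q(S)=S^{-\gamma_0}q(t)$ give

$$k^{1/2}\big(Z_i-q(V_i)\big)=k^{1/2}(S^{-\gamma_0}-1)q(V_i)+\lambda_n\big(\Psi_{k/n}(SV_i)-\Psi_{k/n}(S)\big).\tag{8}$$

Here $k^{1/2}(S^{-\gamma_0}-1)=-\gamma_0N_n+o_p(1)$. As $S\to1$ in probability, (6) yields

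$$t^{\gamma_0+\beta}\Psi_{k/n}(St)=S^{-\gamma_0-\beta}h_{k/n}(St)=h(t)+o_p(1),\qquad0<t\le1.$$

In particular $\Psi_{k/n}(S)=o_p(1)$, because $h(1)=0$. Now multiply (8) by $V_i^{\gamma_0}$ and use $V_i^{\gamma_0}\le V_i^{-\beta}$. $\square$

Let $I_n=[\gamma_0-r_n,\gamma_0+r_n]$ with $r_n=2(1+\gamma_0)k^{-\delta}$. Put $m_j=\int_0^1w(t)^j\,dt$, so that

$$m_0=1,\qquad m_1=\frac1{1+\gamma_0},\qquad m_2=\frac2{(1+\gamma_0)(1+2\gamma_0)}.$$

PROPOSITION 3.1. *With probability tending to* 1, *all $\tau\in I_n$ are admissible, and*

$$M_j(\tau)=m_j+o_p(1),\qquad\tau\in I_n,\quad j=0,1,2.\tag{9}$$

*Furthermore, the variables $\xi_j=k^{1/2}(M_j(\gamma_0)-m_j)$ satisfy, jointly for $j=0,1$,*

$$\xi_j-\lambda_n\int_0^1t^{\gamma_0}w(t)^j\,\Psi(t)\,dt\ \xrightarrow{d}\ \int_0^1t^{\gamma_0}w(t)^j\big(W(1)-t^{-\gamma_0-1}W(t)\big)\,dt.\tag{10}$$

PROOF. For $x$ between $q(V_i)$ and $Z_i$, Lemma 3.1 and (7) show that $V_i^{\gamma_0}(x-q(V_i))=o_p(1)$. Since $1+\gamma_0q(t)=t^{-\gamma_0}$, it follows that

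$$V_i^{\gamma_0}x=w(V_i)+o_p(1),\qquad V_i^{\gamma_0}(1+\gamma_0x)=1+o_p(1).\tag{11}$$

So $\gamma_0$ is admissible with probability tending to 1, and for these $x$

$$\frac{x^j}{(1+\gamma_0x)^{j+1}}=V_i^{\gamma_0}\big(w(V_i)^j+o_p(1)V_i^{-j\beta}\big).$$

Split the $i$th integral in $M_j(\gamma_0)$ at $q(V_i)$. Substitute $x=q(t)$ in the first part, and apply the last display and Lemma 3.1 to the second. With $g_j(v)=\int_v^1w(t)^jt^{-1}dt$, the result is

$$M_j(\gamma_0)=\frac1k\sum_{i=1}^kg_j(V_i)+k^{-1/2}\,\frac1k\sum_{i=1}^k\Big(w(V_i)^jD_n(V_i)+o_p(1)V_i^{-(j+1)\beta}\Big).\tag{12}$$

For $j\le2$ the first average tends in probability to $Eg_j(V_1)=m_j$. By (7), the remaining term is bounded in absolute value by

$$O_p(k^{-1/2})\,\max_iV_i^{-\beta}\cdot\frac1k\sum_{i=1}^kV_i^{-2\beta}=o_p(1).$$

Thus $M_j(\gamma_0)=m_j+o_p(1)$.

Next let $\tau\in I_n$ and $0\le x\le Z_i$. By (11) and (7), $0\le x/(1+\gamma_0x)\le Z_i/(1+\gamma_0Z_i)=O_p(k^\beta)$. Hence

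$$\frac{1+\tau x}{1+\gamma_0x}=1+(\tau-\gamma_0)\frac{x}{1+\gamma_0x}=1+O_p(k^{\beta-\delta})=1+o_p(1).$$

This proves admissibility. As the integrands are nonnegative, it also gives $M_j(\tau)=M_j(\gamma_0)(1+o_p(1))$, and (9) follows.

Finally let $j\le1$. The fixed functions $w(t)^jt^{\gamma_0}\Psi(t)$, $w(t)^{j+1}$ and $t^{-(j+1)\beta}$ are $O(t^{-2\beta})$, hence integrable. Applying the law of large numbers to them in (12), we get

$$\xi_j-\lambda_n\int_0^1t^{\gamma_0}w(t)^j\,\Psi(t)\,dt=k^{-1/2}\sum_{i=1}^k\big(g_j(V_i)-m_j\big)-\gamma_0m_{j+1}N_n+o_p(1).\tag{13}$$

The summands

$$g_j(V_i)-m_j=\int_0^1w(t)^j\big(1_{\{V_i\le t\}}-t\big)\frac{dt}t$$

are square integrable, since $g_j(v)=O(v^{-\beta})$. The process $1_{\{V_i\le t\}}-t$ has the same covariance function as the Brownian bridge $B(t)=tW(1)-W(t)$. By Fubini's theorem, the summands for $j=0,1$ therefore have the covariance matrix of the Gaussian variables $\int_0^1w(t)^jB(t)t^{-1}dt$. Also, $N_n$ is independent of the $V_i$, and $W(1)$ is independent of $B$. By the central limit theorem, the right-hand sides of (13) converge jointly in distribution to

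$$\int_0^1w(t)^j\Big(\frac{B(t)}t-\gamma_0w(t)W(1)\Big)dt.$$

Because $\gamma_0w(t)=1-t^{\gamma_0}$, this is the limit in (10). $\square$

PROOF OF THEOREM 2.1. By (9), with probability tending to 1 the $Z_i$ are not all zero, so (3) describes all solutions. From (2) and (9) we obtain, on $I_n$,

$$G'=2+\frac{M_1}{M_0^2}-\frac{2M_0M_2}{M_1^2}=-\frac1{(1+\gamma_0)(1+2\gamma_0)}+o_p(1).$$

By (5) and (10), $\xi_0$ and $\xi_1$ are $O_p(1)$. Since $\gamma_0+1/m_0-m_0/m_1=0$, the delta method gives

$$k^{1/2}G(\gamma_0)=(1+\gamma_0)^2\xi_1-(2+\gamma_0)\xi_0+o_p(1).$$

In particular $G(\gamma_0)=o_p(r_n)$. With probability tending to 1, $G$ is thus strictly decreasing on $I_n$ and has opposite signs at the endpoints, so it has exactly one zero $\hat\tau$ there. By the mean value theorem,

$$T_n:=k^{1/2}(\hat\tau-\gamma_0)=(1+\gamma_0)(1+2\gamma_0)\big((1+\gamma_0)^2\xi_1-(2+\gamma_0)\xi_0\big)+o_p(1).$$

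Let $(\hat\gamma_n,\hat\sigma_n)$ be the solution (3) belonging to $\hat\tau$, defined arbitrarily on the exceptional event. On $I_n$ we have

$$(\tau M_0)'=M_0-\tau M_1=\frac1{1+\gamma_0}+o_p(1),\qquad M_0'=-\frac1{1+\gamma_0}+o_p(1).\tag{14}$$

Therefore, up to terms $o_p(1)$,

$$\begin{aligned}k^{1/2}(\hat\gamma_n-\gamma_0)&=\gamma_0\xi_0+\frac{T_n}{1+\gamma_0}=(1+\gamma_0)^2\big((1+2\gamma_0)\xi_1-2\xi_0\big),\\ k^{1/2}\Big(\frac{\hat\sigma_n}{a_n}-1\Big)&=\xi_0-\frac{T_n}{1+\gamma_0}=(1+\gamma_0)\big((3+2\gamma_0)\xi_0-(1+\gamma_0)(1+2\gamma_0)\xi_1\big).\end{aligned}$$

When $\xi_j$ is replaced by $t^{\gamma_0}w(t)^j$, the two expressions on the right become $K_1(t)$ and $K_2(t)$. So (10) proves (i).

By (14), the values of $\tau M_0(\tau)$ and $M_0(\tau)$ at $\tau=\gamma_0\pm r_n$ are

$$\gamma_0\pm(2+o_p(1))k^{-\delta}\qquad\text{and}\qquad1\mp(2+o_p(1))k^{-\delta},$$

respectively. By (2), the first function increases and the second decreases on the whole admissible interval. Every other solution belongs to some $\tau\notin I_n$, and (ii) follows. $\square$

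PROOF OF REMARK 2.2. Take $X_i=\frac23\log J_i-J_i^{-2/3}$ with $J_i=\lceil U_i^{-3/2}\rceil$. Then $F^{\leftarrow}(1-u)=-\log u-u+O(u^{3/2})$. So (4) holds with $\gamma_0=0$, $a=1$, $\Phi(u)=u$ and $\Psi(x)=1-x$, and (5) holds for $k=\lfloor n^{2/3}\rfloor$.

From the beta density of $U_{k+1,n}$ one sees that $U_{k+1,n}^{-3/2}$ has a unimodal density with maximum $O(n^{-1/6})$. Its fractional part is therefore asymptotically uniform. Since $U_{k,n}^{-3/2}-U_{k+1,n}^{-3/2}=O_p(n^{-1/6})$, we have $X_{n-k+1,n}=X_{n-k,n}$ with probability tending to 1. Together with (9), this shows that the proportion $p$ of nonzero $Z_i$ lies in $(0,1)$ with probability tending to 1.

For such a sample, $\tau M_0(\tau)=p\log\tau+O(1)$ as $\tau\to\infty$, and hence

$$-\log M_0(\tau)-\tau M_0(\tau)=(1-p)\log\tau-\log\log\tau+O(1)\to\infty.$$

The derivative of this function is $M_1G$, which is negative just to the right of $\hat\tau$. So $G$ has a further zero beyond $\hat\tau$, which gives a solution with $\gamma>\hat\gamma_n$. $\square$
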